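\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EP}{Erd\H os-P\'osa property}

\title{A short proof that long $A$-$B$-paths have the edge-Erd\H os-P\'osa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a path long if it has at least $\ell$ edges. Heinlein and Ulmer proved that in a graph without $k$ edge-disjoint long $A$-$B$-paths, all such paths can be destroyed by deleting a number of edges that depends only on $k$ and $\ell$. We give a short proof that relies only on the theorems of Menger and Tur\'an. It shows that $13k^2\ell^4$ edges suffice, and it gives the same bound for long $A$-paths and long $\mathcal S$-paths.
\end{abstract}

\section{Introduction}

By Menger's theorem, the only obstruction to $k$ disjoint paths between two vertex sets $A$ and $B$ is a separator with fewer than $k$ vertices. An approximate version survives if we count only \emph{long} paths, those of length at least a given integer $\ell\geq 1$. Montejano and Neumann-Lara \cite{MN84} showed that in the absence of $k$ disjoint long $A$-$B$-paths, $O(k\ell)$ vertices suffice to meet them all. Here an \emph{$A$-$B$-path} has one end in $A$, the other end in $B$, and no inner vertex in $A\cup B$. The sets $A$ and $B$ may overlap.

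Dualities of this kind are named after the theorem of Erd\H os and P\'osa on cycles \cite{EP65}. Our concern is the version for edges. A family of paths or other subgraphs has the \emph{edge-\EP} if, for some function $f$, every graph without $k$ edge-disjoint members of the family has a set of at most $f(k)$ edges that meets all members. Heinlein and Ulmer \cite{HU19} established this property for long $A$-$B$-paths. We give a simpler proof, which also yields a polynomial bound.

\begin{theorem}\label{thm:AB}
Let $k,\ell$ be positive integers, let $G$ be a graph and let $A,B\subseteq V(G)$. Then $G$ has $k$ edge-disjoint long $A$-$B$-paths, or a set of at most $13k^2\ell^4$ edges that meets all long $A$-$B$-paths.
\end{theorem}

Two companion results of \cite{HU19} come with the same bound. An \emph{$A$-path} joins two distinct vertices of $A$ and has no inner vertex in $A$.

\begin{theorem}\label{thm:A}
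Let $k,\ell$ be positive integers, let $G$ be a graph and let $A\subseteq V(G)$. Then $G$ has $k$ edge-disjoint long $A$-paths, or a set of at most $13k^2\ell^4$ edges that meets all long $A$-paths.
\end{theorem}

Given a partition $\mathcal S$ of $A$, an \emph{$\mathcal S$-path} is an $A$-path whose ends lie in different classes.

\begin{theorem}\label{thm:S}
Theorem~\ref{thm:A} remains true with $\mathcal S$-paths in place of $A$-paths, for every partition $\mathcal S$ of $A$.
\end{theorem}

The proof in \cite{HU19} is an induction on $\ell$ that cycles through four kinds of paths and uses further inductions on $k$. Its last step reroutes an extremal system of paths while keeping them long. The resulting bounds are recursive and in general at least exponential in $k$. We know of no other proof, and of no earlier polynomial bound. The argument below keeps $k$ and $\ell$ fixed, packs only $A$-paths, and does no rerouting. Its new ingredient is that a few edge deletions make the property of lying on no short $A$-path spread backwards along all long $A$-paths at once.

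Several ingredients come from earlier work. For $\ell=1$, Theorem~\ref{thm:A} is a weak form of a theorem of Mader \cite{Mad78}. Bruhn, Heinlein and Joos \cite{BHJ18} proved such a weak form by pairing up terminals in a tree if there are many, and applying Menger's theorem if there are few. Lemma~\ref{lem:all} adapts this plan, including the pairing lemma, for which they refer to Thomassen \cite{Tho16}. Discarding the target subgraphs of bounded size is a standard first step. It is used in \cite{HU19}, and Cames van Batenburg, Joret and Ulmer \cite{CJU20} exploit the resulting gap in lengths for long cycles, in the same spirit as our Lemma~\ref{lem:start}. The contraction in Section~\ref{sec:cor} is essentially the one in \cite{HU19}. For other positive and negative results on the edge-\EP\ see \cite{BHJ18,CJU20,RT17}.

Graphs are finite and loopless, and we allow parallel edges. Otherwise our notation follows Diestel \cite{Die17}.

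\section{Proof of the Main Result}

In this section we prove Theorem~\ref{thm:A}; the other two theorems follow from it in a few lines. The idea is to track vertices through which every $A$-path is long. After deleting few edges, every long $A$-path has such a vertex $\ell^2$ steps from its start (Lemma~\ref{lem:start}). Deleting few more edges moves this position one step towards the start (Lemma~\ref{lem:all}). It can never reach the start, so after $\ell^2$ rounds no long $A$-path is left.

We use Menger's theorem for vertices and for edges. We also use Tur\'an's theorem in the following form: a graph with $m$ vertices and average degree at most $d$ has an independent set of size at least $m/(d+1)$.

Fix $k$, $\ell$ and $A$, and let $G$ be any graph with $A\subseteq V(G)$. A \emph{support} is an $A$-path of length less than $\ell$, or a path consisting of a single vertex of $A$. A vertex is \emph{remote} if it lies on no support. Thus no vertex of $A$ is remote, and every $A$-path through a remote vertex is long.

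\begin{lemma}\label{lem:ear}
Let $Q,Q'$ be supports and let $R$ be a path with both ends in $Q\cup Q'$. Then every edge of $R$ lies on an $A$-path in $K=Q\cup R\cup Q'$. In particular, if $R$ contains a remote vertex, then $K$ contains a long $A$-path.
\end{lemma}

\begin{proof}
Let $uv$ be an edge of $R$ and let $z$ be any vertex. One of $u,v$ differs from $z$. From there we can avoid $z$ and walk along $R$ to one of its ends, and then along a support to $A$, because each time there are two directions to choose from. So no single vertex separates $\{u,v\}$ from $A$ in $K$. By Menger's theorem, $K$ contains two disjoint paths from $\{u,v\}$ to $A$, each meeting $A$ only in its last vertex. Together with $uv$ they form an $A$-path. For the last assertion, take an edge of $R$ at the remote vertex.
\end{proof}

\begin{lemma}\label{lem:start}
Suppose that no $A$-path has length in $[\ell,2\ell^2]$. Then on every long $A$-path $v_0v_1\ldots v_n$ the vertex $v_{\ell^2}$ is remote.
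\end{lemma}

\begin{proof}
Note that $n>2\ell^2$. Suppose that $v_{\ell^2}$ lies on a support $Q$. The vertices of $Q$ cut the path $v_0\ldots v_{\ell^2}$ into at most $\ell$ pieces, so some piece $R$ has length at least $\ell$. By Lemma~\ref{lem:ear} with $Q'=v_0$, some $A$-path in $Q\cup R$ uses an edge of $R$. It then contains all of $R$, since the inner vertices of $R$ lie outside $A$ and have degree $2$ in $Q\cup R$. Its length is therefore between $\ell$ and $\ell^2+\ell\leq 2\ell^2$, a contradiction.
\end{proof}

An \emph{escape} from a vertex $x$ is a path from $x$ to $A\setminus\{x\}$ whose second vertex is remote. An edge set \emph{blocks} $x$ if it contains an edge of every support through $x$, or an edge of every escape from $x$. We first block one vertex, and then all vertices simultaneously.

\begin{lemma}\label{lem:one}
If $G$ has no $k$ edge-disjoint long $A$-paths, then every vertex $x$ is blocked by a set of at most $k\ell$ edges.
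\end{lemma}

\begin{proof}
Greedily choose edge-disjoint supports $Q_1,Q_2,\ldots$ through $x$, stopping once there are $k$ of them. (If $x\in A$, take $Q_1=\dots=Q_k=x$.) Let $Y$ be the set of their edges, so that $|Y|\leq k(\ell-1)$. If we get stuck before $Q_k$, then $Y$ meets every support through $x$ and we are done.

Otherwise, delete $Y$ and all edges from $x$ to non-remote vertices. The paths from $x$ to $A\setminus\{x\}$ that remain are precisely the escapes from $x$ that avoid $Y$. Suppose there are $k$ edge-disjoint ones, $R_1,\ldots,R_k$. Then the graphs $Q_i\cup R_i$ are edge-disjoint, and each contains a long $A$-path by Lemma~\ref{lem:ear}, with the last vertex of $R_i$ as $Q'$. This is impossible. So by Menger's theorem, fewer than $k$ edges meet all these escapes, and together with $Y$ they block $x$.
\end{proof}

\begin{lemma}\label{lem:all}
If $G$ has no $k$ edge-disjoint long $A$-paths, then some set of at most $12k^2\ell^2$ edges blocks every vertex.
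\end{lemma}

\begin{proof}
Choose a maximal set $U$ of vertices such that each $x\in U$ has an escape and there are pairwise edge-disjoint supports $Q_x\ni x$, one for each $x\in U$. By maximality, the edges of these supports block every vertex outside $U$. Lemma~\ref{lem:one} blocks the vertices of $U$ with at most $k\ell$ further edges each. In total we use at most $(k+1)\ell|U|$ edges, so it suffices to show that
\[
|U|\leq 12\ell(k-1).
\]

Call the vertices of $U\cup A$ \emph{terminals}, and put $Q_a=a$ for $a\in A\setminus U$. We grow a forest $F$, starting with the terminals and no edges. As long as some $x\in U$ is isolated in $F$, follow an escape from $x$ until it next meets $F$, and add this segment to $F$. The result is again a forest. Any new path between two terminals ends in $x$, and so contains the second vertex of the escape. Hence
\begin{equation}\label{eq:forest}
\text{\emph{every path in $F$ between two distinct terminals contains a remote vertex.}}
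\end{equation}
At the end, each component of $F$ that meets $U$ contains at least two terminals.

In a component with $t\geq 2$ terminals, choose $\lfloor t/2\rfloor\geq t/3$ disjoint pairs of terminals so that the paths joining them have minimum total length. These paths are edge-disjoint: if two of them shared an edge, we could shorten the total by pairing the two ends on each side of that edge instead. Altogether we obtain $m\geq |U|/3$ edge-disjoint paths $R_1,\ldots,R_m$, where $R_i$ joins terminals $x_i$ and $y_i$, and all $2m$ ends are distinct. By \eqref{eq:forest} and Lemma~\ref{lem:ear}, each of the graphs
\[
K_i=Q_{x_i}\cup R_i\cup Q_{y_i}
\]
contains a long $A$-path.

Form a graph on $\{1,\ldots,m\}$ by joining $i$ and $j$ if $K_i$ and $K_j$ share an edge. Each edge of $G$ lies on at most one of the paths $R_i$ and on at most one of the $2m$ supports. So a shared edge lies on one of these supports, and it is responsible for only one pair $i,j$. Our graph therefore has at most $2m(\ell-1)$ edges, and by Tur\'an's theorem it has an independent set of size at least $m/(4\ell)$. That many of the $K_i$ are pairwise edge-disjoint. Thus $m/(4\ell)\leq k-1$, and $|U|\leq 3m\leq 12\ell(k-1)$.
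\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $G$ has no $k$ edge-disjoint long $A$-paths. Obtain $G_0$ from $G$ by deleting the edges of a maximal family of edge-disjoint $A$-paths with lengths in $[\ell,2\ell^2]$. For $i=0,\ldots,\ell^2-1$, let $X_i$ be the edge set that Lemma~\ref{lem:all} gives for the graph $G_i$, and put $G_{i+1}=G_i-X_i$. The number of deleted edges is at most
\[
2\ell^2(k-1)+\ell^2\cdot 12k^2\ell^2\leq 13k^2\ell^4.
\]

Suppose that a long $A$-path $v_0v_1\ldots v_n$ survives in $G_{\ell^2}$. We claim that
\begin{equation}\label{eq:back}
\text{\emph{$v_{\ell^2-i}$ is remote in $G_i$, for $i=0,\ldots,\ell^2$.}}
\end{equation}
For $i=0$ this is Lemma~\ref{lem:start}. Assume it holds for some $i<\ell^2$, and let $x=v_{\ell^2-i-1}$. Then $xv_{\ell^2-i}\ldots v_n$ is an escape from $x$ in $G_i$ that avoids $X_i$. As $X_i$ blocks $x$, it must meet every support of $G_i$ through $x$. Hence $x$ is remote in $G_{i+1}$, which proves \eqref{eq:back}.

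For $i=\ell^2$ the claim says that $v_0$ is remote, although $v_0\in A$. This contradiction shows that the deleted edges meet every long $A$-path.
\end{proof}

\section{Corollaries}\label{sec:cor}

Since we allow parallel edges, the remaining two theorems are special cases of Theorem~\ref{thm:A}.

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Delete all edges with both ends in the same class of $\mathcal S$, and identify each class to a single vertex, keeping parallel edges. Let $G'$ be the new graph and $A'$ the set of new vertices. A set of edges forms an $\mathcal S$-path in $G$ if and only if it forms an $A'$-path in $G'$. Apply Theorem~\ref{thm:A} to $G'$ and $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
Partition $A\cup B$ into $A\setminus B$, $B\setminus A$ and the singletons of $A\cap B$, omitting empty classes, and call this partition $\mathcal S$. An $(A\cup B)$-path fails to be an $A$-$B$-path exactly when both its ends lie in $A\setminus B$ or both lie in $B\setminus A$. So the $A$-$B$-paths of positive length are precisely the $\mathcal S$-paths, and Theorem~\ref{thm:S} applies.
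\end{proof}

Under the stricter definition in \cite{Die17}, an $A$-$B$-path of positive length avoids $A\cap B$. Theorem~\ref{thm:AB} holds for that definition too: apply it to $A\setminus B$ and $B\setminus A$ in $G-(A\cap B)$.

\end{document}
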